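\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\n{\mathbf{n}}

\begin{document}

\title[Partial sumsets in the primes]{A short proof that the primes contain infinite partial sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Ziegler proved that there are increasing sequences $(a_i)$, $(b_j)$ of natural numbers with $a_i+b_j$ prime for all $i<j$. We give a short proof of this directly from the Bombieri--Vinogradov theorem, using one explicit sieve weight and one mean square estimate.
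\end{abstract}

\maketitle

\section{Introduction}

It is an open problem whether the set $\cP$ of primes contains the sum of two infinite sets of natural numbers; see \cite[Conjecture 4.1]{kmrr}. Granville \cite{granville} showed that the prime tuples conjecture would give a positive answer. In \cite{tz}, Tao and Ziegler proved unconditionally that $\cP$ contains ``half'' of such a sumset. The purpose of this note is to give a simpler proof of their theorem, for whose statement we need the following terminology.

\begin{definition}[Admissible and prime-producing sets]
A finite or infinite set of integers is \emph{admissible} if there is no prime $p$ for which it meets every residue class mod $p$. A finite set $F$ of integers is \emph{prime-producing} if $n+F\subset\cP$ for infinitely many natural numbers $n$.
\end{definition}

Prime-producing sets of size two exist by the work of Zhang \cite{zhang}, and of every size by that of Maynard \cite{maynard} and of Tao. The result of \cite{tz} (Theorem 1.5 there, with the freedom in $H$ provided by Proposition 5.1) is that such sets can be nested.

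\begin{theorem}[Tao--Ziegler]\label{main}
Every infinite admissible set $H$ of integers has an infinite subset $A$ whose finite subsets are all prime-producing.
\end{theorem}

\begin{corollary}[Partial sumsets]\label{half}
There are natural numbers $a_1<a_2<\dots$ and $b_1<b_2<\dots$ with $a_i+b_j\in\cP$ for all $1\le i<j$.
\end{corollary}

\begin{proof}
The odd squares miss the class $0$ mod $2$ and the quadratic nonresidues modulo each odd prime, so we may take them for $H$. Write $A=\{a_1<a_2<\dots\}$, put $b_1=1$, and recursively pick $b_j>b_{j-1}$ with $b_j+\{a_1,\dots,a_{j-1}\}\subset\cP$.
\end{proof}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{tz}; McGrath \cite{mcgrath} used a related method for sums of two squares. In \cite{tz} the shifts are arranged in blocks of size $2^{2^i}$. Each block receives a rescaled copy of a smooth multidimensional cutoff from \cite[Lemma 4.6]{bfm}, which rests on Maynard's variational calculation. The resulting sieve is evaluated through \cite[Theorems 3.5, 3.6]{polymath}, with a further upper bound sieve for pairs of primes. After a passage to the limit and a second moment estimate in each block, Bergelson's intersectivity lemma \cite{berg} selects a sequence of blocks, and repeated pigeonholing selects a shift from each of these.

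We keep the framework of \cite{tz}: a sieve of Maynard type, a weak limit, and a second moment. Two changes remove most of the work inside it.

First, there are no blocks. Each shift $h_i$ is sieved at its own scale. It uses a share of order $1/(i\log^2 i)$ of the available sieve level, and in return $n+h_i$ is prime with probability of order $1/(i\log i)$. The theorem comes down to the fact that the first of these series converges while the second diverges. Three one-variable integrals then replace the variational calculation, and neither the intersectivity lemma nor the pigeonholing is needed.

Second, we build the weight from products of the centred indicators $\frac1p-1_{p\mid n+h_i}$. These are almost orthogonal, and every sieve estimate we need is a case of the resulting approximate Parseval identity (Lemma \ref{parseval}). It holds for arbitrary bounded coefficients, so we can use a sharp cutoff, with no smoothing, approximation by tensor products, or Fourier integrals. Pairs of primes are handled by simply dropping both primality conditions.

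As a result we quote no sieve estimates. Our only facts about primes are Mertens' theorem, the prime number theorem, and the Bombieri--Vinogradov theorem. The complete proof occupies Sections \ref{moment-sec} and \ref{sieve-sec}. In Section \ref{orbit-sec} we check that it also gives the refinements in \cite{tz} concerning the orbit closure of the primes and the growth of $A$.

Several of our devices are borrowed. The profile $1/(1+Tt)$ and the idea of truncating a product to a simplex are from \cite{maynard}, and our coefficients $y$ play the part of the diagonalizing variables there. Our functions $\psi_r$ are normalized Ramanujan sums, whose connection with the Selberg sieve is classical (see e.g.\ \cite{ramare}). Altering a weight in coordinates known to be prime is an idea used in \cite{polymath} and \cite{bfm}. The probabilistic step is the usual proof of the Kochen--Stone form \cite{ks} of the Borel--Cantelli lemma.

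\subsection{Notation}

The letter $p$ denotes a prime, $\phi$ is Euler's function, and $\omega(q)$ is the number of distinct prime factors of $q$. The average over a finite set $\Omega$ is written $\E_{n\in\Omega}$. The notation $o(\cdot)$ refers to the limit $N\to\infty$ with $k,h_1,\dots,h_k$ fixed; in estimates involving $N$, the constants in $O(\cdot)$ and $\ll$ may depend on these fixed data. We give $2^\Z=\{x: x\subset\Z\}$ the product topology. A \emph{cylinder} is a subset of $2^\Z$ defined by prescribing the membership of finitely many integers; cylinders are clopen, and there are countably many of them.

\section{An application of the second moment method}\label{moment-sec}

All the number theory is contained in the following statement, proved in Section \ref{sieve-sec}.

\begin{proposition}[Sieve measures]\label{measures}
There are positive reals $\delta_1,\delta_2,\dots$ with $\sum_j\delta_j=\infty$ and the following property. Let $k\ge2$, and let $h_1,\dots,h_k$ be distinct integers forming an admissible set. Then for each large $N$ there is a non-negative measure $\nu$, supported on the integers in $(N,2N]$, such that
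\begin{align}
\nu(\Z)&\le 1+o(1),\label{m0}\\
\nu(\{n: n+h_j\in\cP\})&\ge \delta_j/40-o(1),\label{m1}\\
\nu(\{n: n+h_j,\ n+h_l\in\cP\})&\le \delta_j\delta_l+o(1)\label{m2}
\end{align}
for all distinct $j,l\in\{1,\dots,k\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{measures}]
Enumerate $H$ as $h_1,h_2,\dots$. For each $k\ge2$, apply the proposition with $N\ge k$ so large that the error terms are at most $1/k$ in size, and let $\mu_k$ be the image of $\nu$ under the map $n\mapsto\cP-n\in2^\Z$. As $2^\Z$ is compact and metrizable, a subsequence of the $\mu_k$ converges weakly to a measure $\mu$ of mass at most $1$. The cylinders $E_j\coloneqq\{x: h_j\in x\}$ satisfy
$$\mu(E_j)\ge\delta_j/40,\qquad \mu(E_j\cap E_l)\le\delta_j\delta_l\quad(j\ne l).$$

Put $Z_m\coloneqq\sum_{j\le m}1_{E_j}$, $\sigma_m\coloneqq\sum_{j\le m}\delta_j$ and $\tau_m\coloneqq\int Z_m\,d\mu$. Then $\tau_m\ge\sigma_m/40\to\infty$, and so for large $m$ we have $\int Z_m^2\,d\mu\le\tau_m+\sigma_m^2\le(41\tau_m)^2$. If $G_m\coloneqq\{Z_m\ge\tau_m/2\}$, the Cauchy--Schwarz inequality gives
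$$\frac{\tau_m}{2}\le\int_{G_m}Z_m\,d\mu\le 41\tau_m\,\mu(G_m)^{1/2}.$$
Thus $\mu(G_m)\ge82^{-2}$ for all large $m$, and hence $\bigcap_M\bigcup_{m\ge M}G_m$ has positive measure. Choose a point $x$ of this set outside the countably many $\mu$-null cylinders, and let $A\coloneqq x\cap H$. Then
\begin{equation}\label{count}
|A\cap\{h_1,\dots,h_m\}|\ge\sigma_m/80\quad\text{for infinitely many }m,
\end{equation}
so $A$ is infinite. If $F\subset A$ is finite, the cylinder $\{x': F\subset x'\}$ contains $x$. It therefore has positive $\mu$-measure, and so positive $\mu_k$-measure for infinitely many $k$. Each such $k$ yields an $n>k$ with $n+F\subset\cP$.
\end{proof}

\section{The sieve}\label{sieve-sec}

We begin by choosing the $\delta_i$.

\begin{lemma}[One-variable weights]\label{profiles}
There are continuous functions $g_1,g_2,\ldots\colon[0,1]\to(0,\infty)$ such that $\int_0^1g_i(t)^2\,dt=1$ for every $i$, and
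$$\sum_i\int_0^1t\,g_i(t)^2\,dt\le\frac12,\qquad \sum_i\delta_i=\infty,\quad\text{where }\delta_i\coloneqq\Big(\int_0^1g_i(t)\,dt\Big)^2.$$
\end{lemma}

\begin{proof}
For $T\ge2$, the function $g(t)=\sqrt{1+T}/(1+Tt)$ has $\int_0^1g^2=1$ and
$$\int_0^1t\,g(t)^2\,dt\le\frac{1+T}{T}\int_0^1\frac{dt}{1+Tt}\ll\frac{\log T}{T},\qquad\Big(\int_0^1g(t)\,dt\Big)^2\ge\frac{\log^2T}{T}.$$
Take $T=i\log^3i$ for $i\ge3$. The two bounds are then of order $1/(i\log^2i)$ and $1/(i\log i)$ respectively. Discard finitely many $i$, so that the first series has sum at most $1/2$, and renumber.
\end{proof}

Now fix $h_1,\dots,h_k$ as in Proposition \ref{measures}, and set
$$w\coloneqq\log\log\log N,\quad W\coloneqq\prod_{p\le w}p,\quad R\coloneqq N^{1/20},\quad Q\coloneqq\prod_{w<p\le R}p.$$
For large $N$ we have $W\le(\log\log N)^2$, and the $h_i$ are distinct modulo every $p\mid Q$. By admissibility and the Chinese remainder theorem, there is an integer $b$ with $(b+h_i,W)=1$ for all $i\le k$. Let
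$$\Omega\coloneqq\{N<n\le2N: n\equiv b \bmod W\},\qquad\Omega_j\coloneqq\{n\in\Omega: n+h_j\in\cP\},$$
$$\cR\coloneqq\{r\le R: r\mid Q\},\qquad B\coloneqq\sum_{r\in\cR}\frac1r.$$
We make $\cR$ a probability space by giving $r$ the mass $1/(Br)$, and write $\E_r$ for the expectation.

We record some standard estimates. For fixed $0<t\le1$, summing over residue classes mod $W$ gives
$$\sum_{r\le R^t,\ (r,W)=1}\frac1r=\frac{\phi(W)}{W}\,t\log R+O(W).$$
The terms with $r\notin\cR$ have $p^2\mid r$ for some $p>w$, so they contribute a proportion at most $\sum_{p>w}p^{-2}=o(1)$ of this sum. Hence $B=(1+o(1))\frac{\phi(W)}W\log R$, and $\log r/\log R$ is asymptotically uniform on $[0,1]$; that is,
\begin{equation}\label{equi}
\E_r f\Big(\frac{\log r}{\log R}\Big)=\int_0^1f(t)\,dt+o(1)
\end{equation}
for each fixed continuous $f$. By Mertens' theorem,
\begin{equation}\label{mertens}
\prod_{p\mid Q}\Big(1+\frac1p\Big)\le\frac{\phi(W)}W\prod_{p\le R}\Big(1-\frac1p\Big)^{-1}\ll B.
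\end{equation}
Next, let $\cP_j\coloneqq\cP\cap(N+h_j,2N+h_j]$ and
$$\Delta(q)\coloneqq1+\max_{j\le k}\max_{(a,q)=1}\Big|\#\{p\in\cP_j: p\equiv a\bmod q\}-\frac{|\cP_j|}{\phi(q)}\Big|.$$
For any fixed $C,M\ge1$ we have
\begin{equation}\label{bv}
\sum_{q\le N^{9/20}}C^{\omega(q)}\Delta(q)\ll_{C,M}\frac N{\log^MN}.
\end{equation}
For $C=1$ this is the Bombieri--Vinogradov theorem \cite[Chapter 28]{dav}. The general case follows by Cauchy--Schwarz, since $\Delta(q)\ll N/\phi(q)$ and
$$\sum_{q\le N}\frac{C^{2\omega(q)}}{\phi(q)}\le\prod_{p\le N}\Big(1+\frac{4C^2}p\Big)\ll_C(\log N)^{4C^2}.$$
The term $q=W$ of \eqref{bv} and the prime number theorem give
\begin{equation}\label{density}
|\Omega_j|=\frac{(1+o(1))N}{\phi(W)\log N}=\frac{1+o(1)}{20B}\,|\Omega|.
\end{equation}

Our weights are built from the functions
$$\psi_r(m)\coloneqq\prod_{p\mid r}\Big(\frac1p-1_{p\mid m}\Big)\qquad(r\in\cR).$$
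For $I\subset\{1,\dots,k\}$ and $y\colon\cR^I\to\R$, define
$$S_y(n)\coloneqq\sum_{r\in\cR^I}y(r)\prod_{i\in I}\psi_{r_i}(n+h_i),\qquad\|y\|^2\coloneqq\sum_{r\in\cR^I}y(r)^2\prod_{i\in I}\frac1{Br_i}.$$
Thus $\|y\|$ is the $L^2$ norm on the product probability space $\cR^I$.

\begin{lemma}[Approximate Parseval identity]\label{parseval}
Suppose that $y\colon\cR^I\to\R$ is $O(1)$ and vanishes unless $\prod_{i\in I}r_i\le R^4$. Let $\Omega'$ be either $\Omega$, or $\Omega_j$ for some $j\notin I$. Then
$$\E_{n\in\Omega'}S_y(n)^2=B^{|I|}\big(\|y\|^2+o(1)\big).$$
\end{lemma}

\begin{proof}
Let $\n$ be a uniformly random residue class mod $Q$, conditioned on $(\n+h_j,Q)=1$ in the case $\Omega'=\Omega_j$. We first replace $n$ by $\n$. Since $\psi_r(m)=\sum_{de=r}(-1)^{\omega(d)}1_{d\mid m}/e$, we can write
$$S_y(n)^2=\sum_{d,d'\in\cR^I}\lambda_d\lambda_{d'}\prod_{i\in I}1_{d_i\mid n+h_i}1_{d_i'\mid n+h_i},$$
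where $\lambda_d=O(B^k)$, and $\lambda_d=0$ unless $\prod_id_i\le R^4$. For each contributing pair $d,d'$, the product of indicators either vanishes identically or cuts out one class $a$ mod $q$, where $q\le R^8$ is the least common multiple of the $d_i,d_i'$. Each $q$ divides $Q$ and arises from at most $4^{k\omega(q)}$ pairs.

If $\Omega'=\Omega$, this class contains $|\Omega|/q+O(1)$ elements of $\Omega$, and contains $\n$ with probability $1/q$. If $\Omega'=\Omega_j$, then $(a+h_j,q)=1$, because each prime factor of $q$ divides some $a+h_i$ with $i\ne j$. The $\phi(q)$ classes with this property split $\Omega_j$ into parts whose sizes differ by at most $2\Delta(qW)$. So our class contains $|\Omega_j|/\phi(q)+O(\Delta(qW))$ elements of $\Omega_j$, and it contains $\n$ with probability $1/\phi(q)$. In both cases, \eqref{bv} gives
\begin{equation}\label{model}
\big|\E_{n\in\Omega'}S_y(n)^2-\E S_y(\n)^2\big|\ll\frac{B^{2k}}{|\Omega'|}\sum_{q\le R^8}4^{k\omega(q)}\Delta(qW)=o(1),
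\end{equation}
as $R^8W\le N^{9/20}$, $B\ll\log N$ and $|\Omega'|\gg N/\log^2N$.

The residues of $\n$ modulo the primes $p\mid Q$ are independent. Therefore
\begin{equation}\label{gram}
\E S_y(\n)^2=\sum_{r,s\in\cR^I}y(r)y(s)\prod_{p\mid Q}K_p(U_p,V_p),
\end{equation}
where $U_p\coloneqq\{i\in I: p\mid r_i\}$, $V_p\coloneqq\{i\in I: p\mid s_i\}$, and
$$K_p(U,V)\coloneqq\E\prod_{i\in U}\xi_i\prod_{i\in V}\xi_i,\qquad\xi_i\coloneqq\frac1p-1_{p\mid\n+h_i}.$$
The events $p\mid\n+h_i$, $i\in I$, are disjoint, and each has probability $1/p$ or $1/(p-1)$. Hence $|\xi_i|\le1$ and
$$\E\xi_i=O(p^{-2}),\qquad\E\xi_i^2=\frac1p+O(p^{-2}),\qquad\E|\xi_i\xi_{i'}|=O(p^{-2})\quad(i\ne i').$$
Considering in turn $|U\cup V|=0$, $|U\cup V|=1$ and $|U\cup V|\ge2$, we obtain
$$K_p(U,V)=D_p(U,V)+O(p^{-2}),\qquad D_p(U,V)\coloneqq1_{U=V}\,p^{-|U|}.$$
Replacing every $K_p$ by $D_p$ turns the right side of \eqref{gram} into exactly $B^{|I|}\|y\|^2$. To bound the error, we use $y=O(1)$ and sum the inequality
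$$\Big|\prod_pK_p-\prod_pD_p\Big|\le\prod_p\big(D_p+|K_p-D_p|\big)-\prod_pD_p$$
over all choices of subsets $U_p,V_p\subset I$ for $p\mid Q$. Since $\sum_{U,V}D_p(U,V)=(1+1/p)^{|I|}$, the error is
$$\ll\prod_{p\mid Q}\Big(1+\frac1p\Big)^{|I|}\cdot\Big(\prod_{p\mid Q}\big(1+O(p^{-2})\big)-1\Big)\ll\frac{B^{|I|}}w$$
by \eqref{mertens}. Together with \eqref{model}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{measures}]
Take $g_i,\delta_i$ from Lemma \ref{profiles}. For $r\in\cR^k$ write $t_i\coloneqq\log r_i/\log R\in[0,1]$, and define
$$y(r)\coloneqq1_{t_1+\dots+t_k\le2}\prod_{i=1}^kg_i(t_i),\qquad\nu(\{n\})\coloneqq1_\Omega(n)\frac{S_y(n)^2}{B^k|\Omega|}.$$
By Lemma \ref{parseval} and \eqref{equi},
$$\nu(\Z)=\|y\|^2+o(1)\le\prod_{i=1}^k\E_{r_i}g_i(t_i)^2+o(1)=1+o(1),$$
which is \eqref{m0}.

If $n\in\Omega_j$, then $n+h_j$ is a prime exceeding $R$, so $\psi_{r_j}(n+h_j)=1/r_j$ for every $r_j\in\cR$. Summing over $r_j$ first, we find that
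\begin{equation}\label{collapse}
S_y(n)=B\,S_{y_j}(n)\qquad(n\in\Omega_j),
\end{equation}
where $y_j\coloneqq\E_{r_j}y$ is a function of the other $k-1$ variables. Lemma \ref{parseval} and \eqref{density} now give
$$\nu(\Omega_j)=\frac{|\Omega_j|}{B^k|\Omega|}\,B^2\,B^{k-1}\big(\|y_j\|^2+o(1)\big)=\frac{\|y_j\|^2}{20}+o(1).$$
We have the pointwise inequality
$$y_j^2\ge\big(\E_{r_j}g_j(t_j)\big)^2\Big(1-\sum_{i\ne j}t_i\Big)\prod_{i\ne j}g_i(t_i)^2.$$
Indeed, if $\sum_{i\ne j}t_i\le1$ then the cutoff in $y$ equals $1$ for every $r_j$, and otherwise the right side is negative. Taking expectations, and using \eqref{equi} in each variable, we get
$$\|y_j\|^2\ge\delta_j\Big(1-\sum_{i\ne j}\int_0^1t\,g_i(t)^2\,dt\Big)-o(1)\ge\frac{\delta_j}2-o(1).$$
This proves \eqref{m1}.

Finally, let $j\ne l$. The reasoning behind \eqref{collapse} shows that for $n\in\Omega_j\cap\Omega_l$, the value $S_y(n)$ depends on $y$ only through $\E_{r_j}\E_{r_l}y$. So it is unchanged if $y$ is replaced by $z\coloneqq\E_{r_j}\E_{r_l}y$, now viewed as a function on all of $\cR^k$ that is constant in $r_j$ and $r_l$. This function vanishes unless $r_1\cdots r_k\le R^4$, and
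$$0\le z\le\big(\E_{r_j}g_j(t_j)\big)\big(\E_{r_l}g_l(t_l)\big)\prod_{i\ne j,l}g_i(t_i).$$
Enlarging $\Omega_j\cap\Omega_l$ to $\Omega$ and applying Lemma \ref{parseval} and \eqref{equi}, we conclude that
$$\nu(\Omega_j\cap\Omega_l)\le B^{-k}\,\E_{n\in\Omega}S_z(n)^2=\|z\|^2+o(1)\le\delta_j\delta_l+o(1),$$
which is \eqref{m2}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Consequences for the orbit closure and for growth rates}\label{orbit-sec}

Let $X\subset2^\Z$ be the closure of the set of translates of $\cP$. Two choices left free above, those of $b$ and of the $g_i$, let us recover \cite[Proposition 5.1]{tz} and \cite[Remark 3.3]{tz} simultaneously.

\begin{proposition}[Refined form]\label{refined}
Let $h_1,h_2,\dots$ be distinct integers forming an admissible set $H$. The set $A=\{h_{i_1},h_{i_2},\dots\}$, $i_1<i_2<\dots$, of Theorem \ref{main} can be chosen so that $A\in X$ and $i_\ell\le\exp(O(\ell\log^2\ell))$ for infinitely many $\ell$.
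\end{proposition}

\begin{proof}
For the first property we choose $b$ as in \cite{bft}. Given $k$, assign to the integers $h\in[-k,k]\setminus H$ distinct primes $p_h$ with $p_h\nmid\prod_{i\le k}(h_i-h)$. For large $N$ these primes divide $W$, and we may require $b\equiv-h\bmod p_h$ without violating $(b+h_i,W)=1$. Then $n+h$ is composite for all such $h$ and all $n\in\Omega$. In Section \ref{moment-sec}, the cylinder $\{x': h\in x'\}$ is consequently $\mu$-null for every $h\notin H$. Hence the point $x$ chosen there is a subset of $H$, and $A=x$. Every cylinder containing $x$ has positive $\mu_k$-measure for some $k$, and so contains a translate of $\cP$. Thus $A\in X$.

For the second property, take $T=i(\log i\log\log i)^2$ for large $i$ in the proof of Lemma \ref{profiles}. The series $\sum(\log T)/T$ still converges, while now $\sigma_m\gg\log m/(\log\log m)^2$. If $m$ is large and satisfies \eqref{count}, then $\ell\coloneqq|A\cap\{h_1,\dots,h_m\}|$ obeys $\ell\gg\log m/(\log\log m)^2$. Therefore $\log i_\ell\le\log m\ll\ell\log^2\ell$.
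\end{proof}

\begin{remark}
It follows that $H$ has continuum many infinite subsets belonging to $X$, by the argument of Hamkins given in \cite[Corollary 5.2]{tz}: apply Proposition \ref{refined} to each of continuum many infinite subsets of $H$ with pairwise finite intersections.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bfm} W.~D. Banks, T. Freiberg, J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539.

\bibitem{bft} W.~D. Banks, T. Freiberg, C.~L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. \textbf{167} (2015), 261--266.

\bibitem{berg} V. Bergelson, \emph{Sets of recurrence of $\Z^m$-actions and properties of sets of differences in $\Z^m$}, J. London Math. Soc. (2) \textbf{31} (1985), 295--304.

\bibitem{dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

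\bibitem{granville} A. Granville, \emph{A note on sums of primes}, Canad. Math. Bull. \textbf{33} (1990), 452--454.

\bibitem{ks} S. Kochen, C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem{kmrr} B. Kra, J. Moreira, F.~K. Richter, D. Robertson, \emph{Problems on infinite sumset configurations in the integers and beyond}, Bull. Amer. Math. Soc. \textbf{62} (2025), 537--574.

\bibitem{maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{mcgrath} O. McGrath, \emph{A variation of the prime $k$-tuples conjecture with applications to quantum limits}, Math. Ann. \textbf{384} (2022), 1343--1407.

\bibitem{polymath} D.~H.~J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art.~12.

\bibitem{ramare} O. Ramar\'e, \emph{Arithmetical aspects of the large sieve inequality}, Hindustan Book Agency, 2009.

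\bibitem{tz} T. Tao, T. Ziegler, \emph{Infinite partial sumsets in the primes}, J. Anal. Math. \textbf{151} (2023), 375--389; arXiv:2301.10303.

\bibitem{zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
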